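# Exact Markov equivalence of max-linear Bayesian networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Améndola, Hollering, Sullivant and Tran classified DAGs by the conditional independence (CI) statements that hold in every max-linear model on them. We characterize when two individual models have the same CI statements, for arbitrary weights and with hidden variables allowed. The criterion can be checked in polynomial time, and the problem is P-complete. There are $n^{(1+o(1))n^2}$ equivalence classes on $n$ nodes, compared with $2^{O(n^2)}$ classical ones. Deciding whether an edge can be reversed within a class is NP-complete.

## 1. Introduction

### Setting

We work with logarithms. A *network* is a DAG on a finite set $V$ with real edge weights. Let $w(p,v)$ be the largest weight of a directed path from $p$ to $v$, with $w(v,v)=0$ and $w(p,v)=-\infty$ if there is no path. Thus $w(p,v)\ge w(p,m)+w(m,v)$. The model is
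$$X_v=\max_{p\in V}\,\bigl(Z_p+w(p,v)\bigr).$$

We assume that the $Z_p$ are independent and have positive densities on $\mathbb R$. This covers Fréchet innovations. Some such assumption is needed for the weights to determine the CI statements, since with mutually singular laws a value $X_v$ can reveal which innovation produced it.

Write $p\preceq v$ if $w(p,v)>-\infty$. In that case
$$[p,v]=\{m: w(p,m)+w(m,v)=w(p,v)\}$$
is the set of nodes on the *critical* (heaviest) paths from $p$ to $v$. The *reduced DAG* has an edge $p\to v$ when $p\prec v$ and $[p,v]=\{p,v\}$. It defines the same model [7], so d-separation in it implies conditional independence. Arrows and adjacency always refer to the reduced DAG.

Two networks are *equivalent* if their distributions satisfy the same statements $X_I\perp X_J\mid X_K$. A *separator* of a pair $(i,j)$ is a set $K\subseteq V\setminus\{i,j\}$ with $X_i\perp X_j\mid X_K$.

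### Previous results

- Améndola, Klüppelberg, Lauritzen and Tran [2] showed that $*$-separation gives the statements valid for all weights on a DAG. For fixed weights they gave a sufficient criterion, $C^*$-separation. They also gave an exact criterion involving a tropical eigenvalue that depends on the conditioning set.
- Améndola, Hollering, Sullivant and Tran [1] proved that two DAGs have the same $*$-separations exactly when they have the same skeleton and v-structures. This is the classical condition of Verma and Pearl [9].
- Boege, Ferry, Hollering and Nowell [3] call the set of $C^*$-separations a *maxoid*. They showed that generic maxoids on a fixed DAG correspond to systems of critical paths, and that $C^*$-separating sets are closed under union. Critical paths do not decide equality of maxoids across orientations, as $1\to2$ and $2\to1$ show.
- Améndola, Hollering and Nowell [4] recovered from the maxoid the skeleton and v-structures of the reduced DAG, and the orientations of certain induced cycles.

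To our knowledge, no characterization or polynomial-time test of equivalence for arbitrary weighted DAGs was known, either for the distributions or for their maxoids. These are different problems: Example 4 shows that the generic faithfulness to $C^*$-separation asserted in [3, 4] fails on an open set of weights.

### New results

A pair $(i,j)$ of distinct nodes has two kinds of *witnesses*.

- A **trek** is a node $p\preceq i,j$. Its *support* is $([p,i]\cup[p,j])\setminus\{i,j\}$.
- A **collider** with *head* $k\notin\{i,j\}$ is a triple $(p,k,q)$ with $p\preceq i,k$ and $q\preceq k,j$, such that $\delta(\cdot)=w(p,\cdot)-w(q,\cdot)$ satisfies
$$\delta(i)>\delta(k)>\delta(j).\tag{1}$$
The outer values may be infinite. Its *support* is $([p,i]\cup[p,k]\cup[q,k]\cup[q,j])\setminus\{i,j,k\}$.

If $k\in[p,i]$, the triangle inequality gives $\delta(i)\le\delta(k)$. By symmetry, (1) therefore implies
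$$k\notin[p,i]\cup[q,j].\tag{2}$$

If only a set $V_0\subseteq V$ is observed, discard the colliders whose head is hidden and intersect all supports with $V_0$.

For $U\subseteq V_0\setminus\{i,j\}$, define the **closure** $\operatorname{cl}_{ij}(U)$ as follows. Starting from $U$, repeatedly add the head of any collider whose support lies in the current set. If the final set contains the support of a trek, the closure is the symbol $\top$. Otherwise it is the final set.

**Theorem A.** Let $N,N'$ be networks with arbitrary weights and at most $n$ nodes each, both observed on $V_0$. Write $\operatorname{cl},\operatorname{cl}'$ for their closures.

1. They satisfy the same CI statements on $V_0$ if and only if $\operatorname{cl}_{ij}(U)=\operatorname{cl}'_{ij}(U)$ for all distinct $i,j\in V_0$ and every support $U$ of a witness for $(i,j)$ in either network.
2. Every CI statement of $N'$ on $V_0$ holds in $N$ if and only if every witness in $N$, for an observed pair $(i,j)$ and with support $U$, either has $\operatorname{cl}'_{ij}(U)=\top$ or is a collider with head in $\operatorname{cl}'_{ij}(U)$.
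3. Both conditions can be checked in $O(n^9)$ operations.

With (2) in place of (1), the same statements hold for $C^*$-separation.

Without hidden nodes, the closures of the empty set already determine the skeleton and v-structures (Corollary 3). So these classes refine the classes of [1] for the reduced DAGs. The remaining theorems measure the difference, with all nodes observed.

**Theorem B.** The number of equivalence classes of networks on $n$ labelled nodes is $n^{(1+o(1))n^2}$. The lower bound holds even for networks with one common reduced DAG and one common maxoid, counting only classes that contain an open set of weights on that DAG.

**Theorem C.** Equivalence of networks with rational weights is P-complete under logspace reductions. Moreover, for each $n\ge6$ there is an inequivalent pair whose matrices $w,w'$, restricted to any set of fewer than $n-5$ nodes, agree with those of an equivalent pair.

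In contrast, inequivalence in the sense of [1] is always visible on three nodes.

**Theorem D.** Given a network with rational weights and an edge $v\to u$, it is NP-complete to decide whether some equivalent network has the edge $u\to v$.

For $*$-separation the corresponding problem is polynomial, by [1] and [5].

## 2. An exact independence criterion

A witness is *open* given $K$ if its support avoids $K$ and, for a collider, its head lies in $K$.

**Proposition 1.** For disjoint $I,J,K$, we have $X_I\perp X_J\mid X_K$ if and only if no pair in $I\times J$ has an open witness.

This is a form of the exact criterion of [2, Section 6]. Its advantage is that (1) does not involve $K$. We prove it directly from the conditional law found by Wang and Stoev [10].

Let $\Lambda$ be the countable additive group generated by the finite values of $w$. Given $x\in\mathbb R^K$, partition $K$ into classes $L$ by the relation $x_k-x_\ell\in\Lambda$. Put
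$$b_p=\min_{k\in K}\bigl(x_k-w(p,k)\bigr),\qquad H_L=\{p: b_p=x_k-w(p,k)<\infty\text{ for all }k\in L\}.$$
An empty minimum is $+\infty$ and an empty maximum is $-\infty$. The sets $H_L$ are disjoint. Let $f_p$ and $F_p$ be the density and distribution function of $Z_p$.

**Lemma 2** (cf. [10]). For almost every value $x$ of $X_K$, all $H_L$ are nonempty and the conditional law of $Z$ is as follows. Independently for each $L$, choose $r_L\in H_L$ with probability $\pi_L(r)$ proportional to $f_r(b_r)/F_r(b_r)$, and set $Z_{r_L}=b_{r_L}$. Draw every other $Z_p$ independently, conditioned on $Z_p<b_p$.

*Proof.* Almost surely $Z_p-Z_q\notin\Lambda$ for all $p\ne q$. Then each $X_k$ has a unique maximizing index, and two nodes of $K$ have the same index exactly when they lie in the same class.

Fix the partition and the differences of $x$ within classes. There are countably many choices, each determined by $x$. Parametrize $x$ by one coordinate per class. We have $X_K=x$ with indices $(r_L)$ exactly when $r_L\in H_L$, $Z_{r_L}=b_{r_L}$, and $Z_p<b_p$ for all other $p$.

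For fixed indices, the parameters are translates of the $Z_{r_L}$. So the joint density of the parameters, the indices and the other innovations is
$$\prod_L \mathbf 1_{\{r_L\in H_L\}}f_{r_L}(b_{r_L})\prod_{\text{other }p}\mathbf 1_{\{z_p<b_p\}}f_p(z_p).$$
Normalizing proves the lemma. ∎

*Proof of Proposition 1.* Condition on $X_K=x$. For $i\notin K$ put
$$\alpha_i=\max_L\min_{r\in H_L}\bigl(b_r+w(r,i)\bigr),\qquad A_i=\{p\preceq i: b_p+w(p,i)>\alpha_i\}.$$
Lemma 2 gives $X_i\ge\alpha_i$, so
$$X_i=\max\Bigl(\alpha_i,\ \max_{p\in A_i}\bigl(Z_p+w(p,i)\bigr)\Bigr).\tag{3}$$
The triangle inequality gives $\alpha_i\ge x_k+w(k,i)$ for every $k\in K$. If $k\in K\cap[p,i]$, then $b_p+w(p,i)\le x_k+w(k,i)$. Hence
$$p\in A_i\ \Longrightarrow\ [p,i]\cap K=\emptyset.\tag{4}$$

**No open witness implies independence.** Let $i\in I$ and $j\in J$. Since no trek is open, (4) gives $A_i\cap A_j=\emptyset$.

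Suppose some $H_L$ contains both $p\in A_i$ and $q\in A_j$. Take a $\preceq$-minimal $k\in L$. If $\ell\in K\cap[p,k]$, then
$$x_k\ge x_\ell+w(\ell,k)\ge b_p+w(p,\ell)+w(\ell,k)=x_k.$$
Thus $\ell\in L$, and so $\ell=k$. The same holds for $[q,k]$.

Since $q\notin A_i$, we have $b_p+w(p,i)>b_q+w(q,i)$, which is $\delta(i)>\delta(k)$. Symmetrically $\delta(k)>\delta(j)$. Together with (4), this makes $(p,k,q)$ an open collider, a contradiction.

The sets $H_L$ and the remaining singletons index conditionally independent blocks of innovations. By (3), $X_I$ and $X_J$ depend on disjoint families of blocks. They are therefore conditionally independent.

**An open witness implies dependence.** Choose an open witness for $(i,j)$, a trek if possible. For a trek $p$, put $\varphi(v)=w(p,v)$. For a collider $(p,k,q)$, put
$$\varphi(v)=\max\bigl(w(p,v)-w(p,k),\ w(q,v)-w(q,k)\bigr).$$
Let $\nu$ be a topological numbering by positive integers. For $\ell\in K$ set
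$$x_\ell=\max\bigl(\varphi(\ell),\ \max_r w(r,\ell)-R\bigr)+\varepsilon\nu(\ell),$$
except that $x_k=0$ in the collider case. For large $R$ and small $\varepsilon>0$, the following inequalities hold.

(a) $x_m>x_\ell+w(\ell,m)$ for distinct $\ell,m\in K$. If $m$ is the head, this follows from $\ell\notin[p,k]\cup[q,k]$. Otherwise it follows from the triangle inequality and the choice of $\nu$.

(b) For a trek, $x_\ell>w(p,\ell)$ and $x_\ell+w(\ell,v)<w(p,v)$ for all $\ell\in K$ and $v\in\{i,j\}$. The second inequality uses $\ell\notin[p,v]$.

(c) For a collider, $x_\ell-w(p,\ell)>x_k-w(p,k)$ for $\ell\in K\setminus\{k\}$, and
$$x_\ell+w(\ell,i)<x_k-w(p,k)+w(p,i)\qquad(\ell\in K).$$
For the $p$-term of $\varphi$, the last inequality uses $\ell\notin[p,i]$. For the $q$-term it uses $\delta(i)>\delta(k)$. The same inequalities hold with $q,j$ in place of $p,i$.

These strict inequalities persist on a bounded neighbourhood of $x$. With positive probability $X_K=Z_K$ lies in this neighbourhood and all classes are singletons. Fix such a value $x$ for which Lemma 2 holds. By (a), $\ell\in H_{\{\ell\}}$ for every $\ell\in K$. Hence $\alpha_v=\max_{\ell\in K}(x_\ell+w(\ell,v))$.

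*Trek case.* By (b), $b_p>0$. Consider the event that $r_{\{\ell\}}=\ell$ for all $\ell\in K$, that $Z_p>0$, and that all remaining innovations are sufficiently negative. It has positive conditional probability. On it, $X_i=Z_p+w(p,i)$ and $X_j=Z_p+w(p,j)$, and $Z_p$ has no atoms.

For independent variables, $X_i-X_j=c$ almost surely forces $X_i-c$ to be one of the countably many atoms of $X_j$. So $X_i$ and $X_j$ are dependent given $x$.

*Collider case.* No trek is open, so $A_i\cap A_j=\emptyset$. By (c), $p\in A_i\cap H_{\{k\}}$ and $q\in A_j\cap H_{\{k\}}$. Choose $\sigma$ with $\alpha_i<\sigma<b_r+w(r,i)$ for all $r\in A_i$, and choose $\tau$ likewise for $j$. By (3) and Lemma 2, there are $c,c'>0$ such that
$$P(X_i\le\sigma\mid x)=c\prod_L(1-\pi_L(A_i)),\qquad P(X_j\le\tau\mid x)=c'\prod_L(1-\pi_L(A_j)),$$
$$P(X_i\le\sigma,\ X_j\le\tau\mid x)=cc'\prod_L\bigl(1-\pi_L(A_i)-\pi_L(A_j)\bigr).$$
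All factors are positive, because $\ell\in H_{\{\ell\}}\setminus(A_i\cup A_j)$. Now $1-a-b\le(1-a)(1-b)$ for $a,b\ge0$, and the inequality is strict at $L=\{k\}$. So $X_i$ and $X_j$ are dependent given $x$. ∎

## 3. Proof of Theorem A

Fix $i,j$ and put $Q=V_0\setminus\{i,j\}$. By Proposition 1, a set $K\subseteq Q$ is a separator exactly when $Q\setminus K$ has two properties: it contains no trek support, and it contains the head of every collider whose support it contains. These are Horn conditions, and we use the standard method of forward chaining [6].

If a separator avoids $U$, then by induction it avoids every node added in computing the closure. If the closure is not $\top$, its complement has both properties above. This proves:

> **(∗)** $\operatorname{cl}_{ij}(U)=\top$ exactly when no separator in $Q$ avoids $U$. Otherwise $Q\setminus\operatorname{cl}_{ij}(U)$ is the largest such separator.

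For part 2, first suppose that every statement of $N'$ holds in $N$. Take a witness of $N$ with support $U$ and $\operatorname{cl}'_{ij}(U)\ne\top$. Then $K=Q\setminus\operatorname{cl}'_{ij}(U)$ is a separator in $N'$, hence in $N$, and it avoids $U$. The witness is not open, so it is a collider with head outside $K$, as required.

Conversely, suppose some statement holds in $N'$ and fails in $N$. By Proposition 1, some $K$ separates a pair $(i,j)$ in $N'$ while a witness for that pair is open in $N$. Let $U$ be its support. By (∗), $\operatorname{cl}'_{ij}(U)$ is not $\top$ and avoids $K$. This witness violates the condition in part 2.

In part 1, necessity follows from (∗). For sufficiency, note that every witness satisfies the condition of part 2 for the closure of its own network, and apply part 2 in both directions.

Each pair has $O(n^3)$ witnesses, with supports of size at most $n$. A closure takes $O(n^4)$ operations if we keep a count of the missing elements of each support. There are $O(n^5)$ closures to compute, which gives part 3.

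Finally, replace (1) by (2). Open treks are then the $C^*$-connecting paths without a collider. An open collider with $\{i,p\}\cap\{q,j\}=\emptyset$ is precisely a $C^*$-connecting path with one collider, and any other open collider contains an open trek. So the analogue of Proposition 1 holds by the definition of $C^*$-separation [2, 3], and the same proof applies. ∎

**Corollary 3.** Let $V_0=V$. Nodes $i,j$ are adjacent exactly when $\operatorname{cl}_{ij}(\emptyset)=\top$. If they are nonadjacent and have a common neighbour $k$, then $i\to k\leftarrow j$ exactly when $k\in\operatorname{cl}_{ij}(\emptyset)$. Hence equivalent networks have the same skeleton and v-structures.

*Proof.* An edge gives a trek with empty support. Nonadjacent nodes have a d-separating set, and it contains every common neighbour that is not a common child. A v-structure gives a collider $(i,k,j)$ with empty support, since (1) then says $i\notin[j,k]$ and $j\notin[i,k]$. Apply (∗). ∎

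For maxoids, the last conclusion is in [4].

## 4. Layered networks and the proof of Theorem C

Call a network *layered* if $V=S\sqcup M\sqcup T$ and its reduced DAG consists of all edges $S\to M$, all edges $M\to T$, and some edges inside $M$.

Let $s\in S$ and $t\in T$. Since $s$ has no parents, $(s,t)$ has a single trek. Its support is the nonempty set $[s,t]\cap M$. The colliders with head $k\in M$ are the triples $(s,k,q)$ with $q\prec k$ and
$$w(s,k)-w(s,t)>w(q,k)-w(q,t).\tag{5}$$
We call these *rules* and write $U\Rightarrow k$, where $U=([q,k]\cup[q,t])\setminus\{k,t\}$ is the support. We always have $q\in U$, and $U=\{q\}$ exactly when $q\in M$ and $q\to k$. Every other collider has its head in $T\setminus\{t\}$.

We use the following **standard weights** when $T=\{t\}$:

- Every edge into $t$ has weight $0$.
- Each $s\in S$ has a *hub* $h_s\in M$, and $s\to h_s$ has weight $0$.
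- Every other edge $p\to k$ has weight $-20+\beta(p,k)$, where $0\le\beta\le9$.
- We have $\beta(s,k)>\beta(h_s,k)$ whenever $h_s\to k\in M$.

A path with two negative edges has weight at most $-22$. It follows that every listed edge is the unique critical path between its ends. Also $w(p,t)=0$ for all $p$, and the trek of $(s,t)$ has support $\{h_s\}$. Condition (5) becomes $w(s,k)>w(q,k)$. It holds automatically when $q\prec k$ are nonadjacent nodes of $M$.

**Example 4.** Let $S=\{s\}$, and order $M$ as $h,1,\dots,m$, with all forward edges and hub $h$. For a set $D$ of pairs $(q,k)$ with $1\le q<k\le m$, define $N_D$ by
$$\beta(h,k)=0,\qquad\beta(s,k)=3,\qquad\beta(q,k)=\begin{cases}2&(q,k)\in D,\\4&(q,k)\notin D.\end{cases}$$
Only $s$ and $t$ are nonadjacent. Their separators are the sets $K$ satisfying
$$h\in K,\qquad\text{and}\qquad k\in K,\ (q,k)\in D\ \Longrightarrow\ q\in K.\tag{6}$$

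Take $m=2$ and $D=\emptyset$. Then $X_s\perp X_t\mid X_h,X_2$, although $s\to2\leftarrow1\to t$ is $C^*$-connecting. This can also be seen directly, because
$$X_h=\max(Z_s,Z_h),\quad X_2=\max(Z_s-17,Z_h-20,Z_1-16,Z_2),\quad X_t=\max(X_h,X_2,Z_1,Z_t).$$
If $x_2+17\le x_h$, then $Z_1<x_h$, so $X_t$ depends only on $Z_t$. Otherwise the two observations constrain $(Z_s,Z_h)$ and $(Z_1,Z_2)$ separately.

All comparisons behind (6) are strict, so faithfulness to $C^*$-separation fails on an open set of weights. Moreover, $N_\emptyset$ and $N_{\{(1,2)\}}$ have the same maxoid but are inequivalent. Exchanging the labels $1,2$ in $N_\emptyset$ gives an equivalent network with a different maxoid. Thus neither notion of equivalence implies the other.

*Proof of Theorem C.* Let $m=n-3$. By (6), $N_\emptyset$ and $N_{\{(1,m)\}}$ are inequivalent. Any set of fewer than $n-5$ nodes omits some $z$ with $1<z<m$. Adding $(1,z)$ and $(z,m)$ to both sets $D$ gives an equivalent pair, and changes the matrices only in row and column $z$. This proves the second assertion.

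Membership in P follows from Theorem A. For hardness we reduce from the monotone circuit value problem, which is P-complete [8]. Number the gates $1,\dots,m$ topologically. By inserting one-input OR gates, we may assume that:

- gate $1$ is the constant true;
- every other gate is a binary AND gate or an OR gate, where an OR gate without inputs is false;
- the inputs $q_k<r_k$ of each AND gate $k$ are one-input OR gates feeding only $k$;
- the output $m$ is an OR gate that does not have gate $1$ as an input.

Let $D$ be the set of wires into OR gates. Form $N$ from $N_D$ by deleting $q_k\to k$ and setting $\beta(r_k,k)=9$ for every AND gate $k$. The path $q_k\to r_k\to k$ has weight $-27$, and every other path from $q_k$ to $k$ has weight at most $-32$. So $[q_k,k]=\{q_k,r_k,k\}$.

The rules for $(s,t)$ are therefore $\{h\}\Rightarrow k$ for all gates $k$, $\{q\}\Rightarrow k$ for $(q,k)\in D$, and $\{q_k,r_k\}\Rightarrow k$ for AND gates. Hence $\operatorname{cl}_{st}(\{1\})$ is the set of true gates.

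Obtain $N'$ by changing $\beta(1,m)$ from $4$ to $2$. This changes no set $[p,v]$ and no other entry of $w$. So the only witnesses that can change are colliders $(p,k,q)$ with $1\in\{p,q\}$.

Apart from $(s,t)$, the nonadjacent pairs are the pairs $(q_k,k)$. Node $1$ is a common parent of each, so it lies in all their separators. These separators are therefore unchanged. For $(s,t)$, exactly one rule is added, namely $\{1\}\Rightarrow m$. By (∗), the networks are equivalent exactly when $m\in\operatorname{cl}_{st}(\{1\})$, that is, when the circuit outputs true. ∎

## 5. Proof of Theorem B

**Upper bound.** The witnesses and their supports are determined by $\preceq$ and by the signs of those forms
$$w(p,k)+w(q,\ell)-w(p,\ell)-w(q,k)\tag{7}$$
whose four terms are finite. The case $q=k$ determines the sets $[p,\ell]$.

Put $d=\binom n2$. There are at most $3^d$ orders $\preceq$. For each order there are at most $n^4$ forms in at most $d$ variables. The standard bound on the number of faces of a hyperplane arrangement gives at most
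$$\sum_{r\le d}2^r\binom{n^4}{r}\le(2en^4/d)^d$$
sign vectors. So there are at most $n^{n^2}2^{O(n^2)}$ classes.

**Lower bound.** Let $r,m,c$ be positive integers and put $R=10m^2$. Let $M$ consist of a node $h$ followed by blocks $M_1,\dots,M_r$ of size $c$, with all forward edges. Take sources $s_{a,x}$ and sinks $t_{a,y}$ for $1\le a\le r$ and $0\le x,y<m$. Assign weights as follows.

| Edge | Weight |
|---|---|
| from $S$ to $h$, or from $h$ to $T$ | $0$ |
| $s_{a,x}\to k$ with $k\in M_a$ | $-R+mx$ |
| $q\to t_{a,y}$ with $q\in M_a$ | $-R+y$ |
| any other edge $S\to M$ or $M\to T$ | $-R-m^2$ |
| $q\to k$ inside $M$ | $-2R+\theta_{qk}+\frac12$ |

Here $\theta_{qk}\in\{0,\dots,m^2-1\}$ is arbitrary when $q,k$ lie in different blocks. If they lie in the same block, or if $q=h$, then $\theta_{qk}=m^2$.

Edges inside $M$ have weights in $[-2R,-1.8R]$, and all other edges have weights in $[-1.1R,0]$. So every edge is uniquely critical. The only longer critical paths are the paths $s\to h\to t$, of weight $0$. All these networks therefore have the same reduced DAG and the same maxoid.

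Fix $a<b$, $s=s_{b,x}$ and $t=t_{a,y}$. For $q\prec k$ in $M\setminus\{h\}$, condition (5) reads $w(s,k)+w(q,t)>w(q,k)$. It holds exactly when
$$q\in M_a,\qquad k\in M_b,\qquad mx+y>\theta_{qk}.$$

Now fix $q\in M_a$ and $k\in M_b$, and let
$$K=V\setminus\bigl(\{s,t,q\}\cup(M_b\setminus\{k\})\bigr).$$
The trek and all colliders with head in $T$ have $h\in K$ in their support. The only rule that can be open is $\{q\}\Rightarrow k$. Thus
$$X_s\perp X_t\mid X_K\iff mx+y\le\theta_{qk}.\tag{8}$$
Since $mx+y$ ranges over $0,\dots,m^2-1$, the CI statements determine $\theta$. We obtain $(m^2)^{\binom r2c^2}$ classes.

Small perturbations of the edge weights preserve the critical paths and (8). The forms (7) are locally linear in these weights, so their signs are constant on some open set of perturbations. We may therefore take each of the classes to contain an open set.

Finally, choose $r=\lfloor\log n\rfloor$, $m=\lfloor n/\log^2n\rfloor$ and $c=\lfloor(n-1-2rm)/r\rfloor$, leaving unused nodes isolated. Then $m^2=n^{2-o(1)}$ and $\binom r2c^2=(\frac12-o(1))n^2$. ∎

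## 6. Proof of Theorem D

**Membership in NP.** Suppose a suitable network exists. Fix its order $\preceq$ and the signs of the forms (7). This is a feasible linear system with bounded integer coefficients, so it has a rational solution of polynomial size. The system includes the triangle inequalities. The solution is thus the matrix $w$ of a network with the same reduced DAG and the same witnesses. Theorem A verifies this certificate.

**The reduction.** A *chain graph* between sets $J$ and $A$ is a bipartite graph in which the neighbourhoods of the nodes of $J$ are nested. Equivalently, its edge set is $\{(j,a):\rho(j)>\rho(a)\}$ for some $\rho:J\cup A\to(0,1)$. Yannakakis [11] proved that it is NP-complete to decide whether a given $B\subseteq J\times A$ is a union of three chain graphs.

Given $B$, with $J$ and $A$ nonempty, introduce nodes $s,t,g,h,u,v$ and sets $E=\{e_j:j\in J\}$ and $Y=\{y_1,y_2,y_3\}$. Put
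$$A^+=A\cup\{v\},\qquad C=E\cup Y,\qquad S=J\cup\{s\},\qquad T=\{t\}.$$
The remaining nodes form $M$, which we order in one of two ways:
$$\text{I: }\ g,\,v,\,A,\,E,\,u,\,y_1,y_2,y_3,\,h;\qquad\quad\text{II: }\ g,\,E,\,u,\,v,\,A,\,y_1,y_2,y_3,\,h.$$
Include all forward edges in $M$ except those from $A^+$ to $h$.

Assign to each $c\in C$ a chain graph $B_c$, represented by $\rho_c$, so that $B$ is the union of the $B_c$ with $c$ after $A$. Use standard weights, with hub $g$ for $s$ and hub $h$ for every $j\in J$, and with the following values of $\beta$.

| Edge into $M$ | $\beta$ |
|---|---|
| $g\to k$ | $0$ |
| $j\to k$ with $j\in J$, $k\notin C\cup\{h\}$ | $1$ |
| $v\to a$ with $a\in A$, and $e\to u$ with $e\in E$ | $2$ |
| $s\to k$ with $k\ne g$ | $3$ |
| $z\to c$ with $z\in J\cup A$, $c\in C$ | $4+\rho_c(z)$ |
| $y_3\to h$ | $9$ |
| any other edge inside $M$ | $5$ |

For $a\in A^+$, the path $a\to y_3\to h$ has weight above $-27$, and every other path from $a$ to $h$ has weight at most $-30$. Hence $[a,h]=\{a,y_3,h\}$.

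**Lemma 5.** All networks constructed in this way from the same $B$ are equivalent.

*Proof.* We show that the separators of each nonadjacent pair do not depend on the choices made.

*(i) Two nodes $z,z'\in S$.* Every node of $M$ is a common child, and $(z,t,z')$ is a collider with support in $M$. So separators lie in $S$. Every subset of $S\setminus\{z,z'\}$ is a separator, because $X_S=Z_S$.

*(ii) A pair $(a,h)$ with $a\in A^+$.* A separator omits the common child $t$. It contains $y_3$, because the trek $a$ has support $\{y_3\}$.

Let $q\ne y_3$ be a parent of $h$. Then $q\to y_3$, and $q$ is adjacent to $a$. If $q\to a$, there is a trek with support $\{q\}$. If $a\to q$, then $(a,y_3,q)$ is a collider with support $\{q\}$, because (1) reduces to $w(q,h)>w(q,y_3)+w(y_3,h)$.

So every separator contains all parents of $h$ and omits $t$. Conversely, every such set d-separates $a$ from $h$.

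*(iii) A pair $(j,t)$ with $j\in J$.* Every separator contains $h$. There is a rule $\{q\}\Rightarrow h$ for each parent $q\in M$ of $h$, so every separator contains $M\setminus A^+$.

The only rules whose supports avoid this set have the form $\{q\}\Rightarrow k$ with $q\in A^+$. By the table, they are the rules $\{a\}\Rightarrow c$ with $c\in C$ after $A$ and $(j,a)\in B_c$. So the separators are exactly the sets containing
$$(M\setminus A^+)\cup\{a:(j,a)\in B\}.$$

*(iv) The pair $(s,t)$.* The trek has support $\{g\}$. In both orders, the rules whose supports avoid $g$ are
$$\{v\}\Rightarrow a\quad(a\in A),\qquad\{e\}\Rightarrow u\quad(e\in E),$$
$$\{a,y_3\}\Rightarrow h\quad(a\in A^+),\qquad\{j,h\}\Rightarrow k\quad\bigl(j\in J,\ k\in M\setminus(C\cup\{h\})\bigr).$$
This list is independent of the choices. ∎

Let $N$ be the network with order I in which $B_{e_j}$ is the star of $j$ in $B$ and $B_y=\emptyset$ for $y\in Y$. It can be built in polynomial time and has the edge $v\to u$.

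If $B$ is a union of three chain graphs, assign them to $Y$ and use order II. By Lemma 5 this gives a network equivalent to $N$, and it has the edge $u\to v$.

**The converse.** Let $N'$ be any network equivalent to $N$ with $u\to v$. From now on, arrows and the sets $[p,k]$ refer to $N'$.

First, $N'$ is layered. By Corollary 3 it has the skeleton and v-structures of $N$. This directs all edges out of $S$, and it directs the edges from $A^+\cup\{h\}$ into $t$. If $t\to k$ for another $k\in M$, acyclicity would force the new v-structure $v\to k\leftarrow h$.

Put $\omega(p,k)=w'(p,k)-w'(p,t)$. For $z\in S$, condition (5) reads $\omega(z,k)>\omega(q,k)$. Call $W\subseteq M$ *$z$-free* if $V\setminus(W\cup\{z,t\})$ separates $z$ and $t$. By equivalence and parts (iii) and (iv) above, the following hold for all $j\in J$, $a\in A$ and $e\in E$:

- $\{v\}$ is $j$-free, and $\{a\}$ is $j$-free exactly when $(j,a)\notin B$.
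- The sets $\{a\}$, $A^+$, $\{e,u\}$ and $M\setminus\{g\}$ are $s$-free.
- The sets $A^+\setminus\{a\}$ and $\{e\}$ are not $s$-free.

If $\{q\}$ is $z$-free and $q\to k\in M$, then
$$\omega(z,k)\le\omega(q,k)\qquad\text{and}\qquad k\notin[z,t].\tag{9}$$
The inequality holds because $\{q\}\Rightarrow k$ cannot be a rule. If $k\in[z,t]$, we would have $\omega(z,k)=-w'(k,t)>\omega(q,k)$, since $k\notin[q,t]$.

Fix $a\in A$. Since $A^+$ is $s$-free and $A^+\setminus\{a\}$ is not, some rule for $(s,t)$ has head $a$ and support in $A^+\setminus\{a\}$. The nodes of $A^+$ are pairwise adjacent, so this rule is $\{q\}\Rightarrow a$ with $q\to a$. By (9), $q\notin A$. Thus
$$v\to a\qquad\text{and}\qquad\omega(v,a)<\omega(s,a).\tag{10}$$

The same argument with $\{e,u\}$ and $\{e\}$ gives $e\to u$ for all $e\in E$. Since $u\to v$, every node of $E\cup\{u,v\}$ is an ancestor of $a$. Also $g\in[s,t]$, because $M\setminus\{g\}$ is $s$-free. So (9) excludes $a\to g$. Therefore every child of $a$ in $M$ lies in $A\cup Y$.

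Now let $j\in J$. Applying (9) to $v\to a$ gives $a\notin[j,t]$. So $\{a\}$ fails to be $j$-free exactly when some child $k\in M$ of $a$ has $\omega(j,k)>\omega(a,k)$. A child $k\in A$ cannot satisfy this, because (9) and (10) give
$$\omega(j,k)\le\omega(v,k)<\omega(s,k)\le\omega(a,k).$$
It follows that
$$B=\bigcup_{y\in Y}\{(j,a): a\to y,\ \omega(j,y)>\omega(a,y)\}.$$
In each of these three graphs, the neighbourhood of $j$ increases with $\omega(j,y)$. So $B$ is a union of three chain graphs. ∎
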